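# A short proof of the stability of hydrostatic balance for the Boussinesq equations with horizontal dissipation on $\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Yan and Zhu proved global stability and decay near hydrostatic balance for the planar Boussinesq equations with horizontal dissipation. We give a short, self-contained proof of their full theorem. A quadratic change of unknown shows that the nonlinear part of the vertical velocity is an exact horizontal derivative. All the decay rates then follow from linear theory and a single source estimate, proved with the Leibniz rule and Hölder's inequality. The argument needs smallness only in $H^8\cap L^1$, and it improves all but one of the known rates.

## 1. Introduction

A perturbation $v=(u_1,u_2,\theta)$ of the hydrostatic equilibrium $(U,\Theta)=(0,x_2)$ on $\mathbb R^2$ solves

$$
\begin{aligned}
&\partial_tu-\partial_1^2u+u\cdot\nabla u+\nabla P=\theta e_2,\qquad \nabla\cdot u=0,\\
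&\partial_t\theta-\partial_1^2\theta+u\cdot\nabla\theta=-u_2,\qquad v(0)=v_0=(u_0,\theta_0).
\end{aligned}\tag{1}
$$

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm and $\langle z\rangle=1+|z|$. For integer $k$ we use $\|f\|_{H^k}^2=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_2^2$. Constants implied by $\lesssim$ are absolute, and $C_k$ depends only on $k$.

### Previous results

Dong, Wu, Xu and Zhu [4] proved $H^2$ stability for (1) on $\mathbb T\times\mathbb R$, where a Poincaré inequality is available. Fujii and Li [7] treated the three-dimensional analogue. Du and Wan [5] recently proved $H^2$ stability on $\mathbb R^2$ with *vertical* dissipation, which is a different problem.

For (1) on $\mathbb R^2$, the best result and the only proof known to me are those of Wu, Yan and Zhu.

**Theorem A** ([13, Theorem 1.1]). *Let $k\ge14$ be an integer. There is $\varepsilon>0$ such that, if $\nabla\cdot u_0=0$ and*
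$$\|u_0\|_{H^k}+\|\theta_0\|_{H^k}+\|u_0\|_{W^{3,1}}+\|\theta_0\|_{W^{3,1}}\le\varepsilon,$$
*then (1) has a unique global solution, and*
$$\|v(t)\|_{H^k}^2+\int_0^t\|\partial_1v\|_{H^k}^2\,ds\le C_0^2\varepsilon^2 .$$
*Each norm in the table below is at most $C_0\varepsilon\langle t\rangle^{-a}$, with $a$ given in the middle column. Here $\eta=1/120$, $\delta=10^{-5}$, and $C_0$ is universal.*

| Norm | Exponent in [13] | Exponent proved here |
|---|---|---|
| $(u_1,\theta)$ in $L^2$ | $1/8+\eta=2/15$ | $3/20$ |
| $\partial_2(u_1,\theta)$ in $L^2$ | $1/8+\eta=2/15$ | $3/20$ |
| $\partial_1(u_1,\theta)$ in $L^2$ | $5/8+\eta=19/30$ | $13/20$ |
| $u_2$ in $L^2$ | $1/4$ | $1/2$ |
| $\partial_1u_2$ in $L^2$ | $3/4$ | $1$ |
| $(u_1,\theta)$ in $L^4$ | $1/2$ | $1/2$ |
| $u_2$ in $L^4$ | $7/8+\eta-\delta$ | $1$ |
| $\partial_1(u,\theta)$ in $L^4$ | $1-\delta$ | $1$ |

### The result

**Theorem 1.** *There is an absolute constant $\mu_*>0$ with the following property. Let $k\ge8$ be an integer, let $v_0\in H^k\cap L^1$ with $\nabla\cdot u_0=0$, and suppose*
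$$\mu:=\|v_0\|_{H^8}+\|v_0\|_1\le\mu_* .$$
*Then (1) has a unique solution $v\in C([0,\infty);H^k)$. For all $t\ge0$,*
$$\|v(t)\|_{H^k}^2+\int_0^t\|\partial_1v\|_{H^k}^2\,ds\le e^{C_k\mu}\|v_0\|_{H^k}^2,\tag{2}$$
*and*
$$
\begin{gathered}
\|v\|_{H^{3/2}}\lesssim\mu\langle t\rangle^{-3/20},\qquad
\|\partial_1v\|_{H^{3/2}}\lesssim\mu\langle t\rangle^{-13/20},\\
\|v\|_{W^{1,4}}+\|u_2\|_2\lesssim\mu\langle t\rangle^{-1/2},\\
\|\partial_1v\|_{W^{1,4}}+\|u_2\|_4+\|\partial_1u_2\|_2\lesssim\mu\langle t\rangle^{-1}.
\end{gathered}\tag{3}
$$

Theorem A follows at once. Its hypothesis gives $\mu\lesssim\varepsilon$, and we choose $\varepsilon$ so that $\mu\le\mu_*$ and $C_k\mu\le1$. Then (2) gives the energy bound and (3) gives the last column of the table, with $C_0$ independent of $k$.

### What is new

We keep the basic strategy of [13], which combines $L^4$ dispersion with horizontal heat decay and an energy estimate. The proof in [13] propagates nine coupled decay bounds through five separate families of nonlinear Duhamel estimates, using mixed norms and fractional Leibniz rules. Here these are replaced by one source estimate, Lemma 5. There are three simplifications.

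1. **An identity for the vertical velocity.** The component $u_2$ carries the factor $\partial_1(-\Delta)^{-1/2}$, which gives less decay than $\partial_1$ at low frequencies. Identity (8) removes this loss from the nonlinear part of $u_2$. This is the main new step.
2. **A dispersive Sobolev inequality** (Lemma 2). Its kernel bound comes from an integration by parts in the polar angle. It needs no angular cutoff and no stationary phase theorem.
3. **Time integrability of $\|\partial_1v\|_\infty$.** With this, the $H^k$ estimate is one application of Moser's inequality.

The change of unknown is a partial normal form in the spirit of Shatah [11]. The linear diagonalization, the use of polar coordinates and the sharp $t^{-1/2}$ kernel bound go back to Elgindi and Widmayer [6]. Faster decay away from the degenerate direction is used in [8, 13]. Trading derivatives of the vertical velocity for horizontal derivatives is a standard device in anisotropic fluid equations [2, 3].

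### Standard tools

No result of [13] is used. We use the Hölder, Young, Hausdorff–Young, Sobolev and Riesz–Thorin inequalities, the boundedness of the Riesz transforms on $L^p$ for $1<p<\infty$, and the following textbook facts. Put $\Lambda=(-\Delta)^{1/2}$.

**(F1) Littlewood–Paley** [1, Theorem 2.40]. Let $\varphi\in C_c^\infty(0,\infty)$ generate a dyadic partition of unity, and let $\Delta_n=\varphi(2^{-n}\Lambda)$ for $n\in\mathbb Z$. For $f\in L^2$ and $g\in L^{4/3}$,
$$\|f\|_4^2\lesssim\sum_n\|\Delta_nf\|_4^2,\qquad \sum_n\|\Delta_ng\|_{4/3}^2\lesssim\|g\|_{4/3}^2 .$$

**(F2) Moser** [12, Chapter 13, §3]. If $|\beta|+|\gamma|\le k$, then
$$\|\partial^\beta f\,\partial^\gamma g\|_2\le C_k\big(\|f\|_\infty\|g\|_{H^k}+\|g\|_\infty\|f\|_{H^k}\big).$$

**(F3) Gagliardo–Nirenberg** [10]. For $m=4,5$,
$$\|\nabla^2f\|_{m/(m-1)}\lesssim\|f\|_1^{1-2/m}\|\nabla^mf\|_2^{2/m}.$$

**(F4) Local theory.** For an integer $k\ge3$ and $v_0\in H^k$ with $\nabla\cdot u_0=0$, system (1) has a unique maximal solution $v\in C([0,T^*);H^k)$. It satisfies $\partial_1v\in L^2_{\rm loc}([0,T^*);H^k)$. If $T^*<\infty$, then $\|v(t)\|_{H^k}$ is unbounded.

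Fact (F4), also taken as standard in [13], is the classical energy method for the Euler equations [9, Chapter 3]. The additional linear terms have constant coefficients and are dissipative or skew-adjoint, so they do not affect that method. Top-order energy identities are justified by mollification as usual.

## 2. Two Duhamel formulas

Let $R_j=\partial_j\Lambda^{-1}$. Then $R_1^2+R_2^2=-1$ and $\partial_jR_1=R_j\partial_1$. For $f=(f_1,f_2,f_3)$ define
$$Bf=(R_2f_3,\ -R_1f_3,\ R_1f_2-R_2f_1).$$
Direct computation gives $B^2f=(\mathbb P(f_1,f_2),f_3)$, where $\mathbb P$ is the Leray projection, and $B^3=B$. Since $\nabla\cdot u=0$,
$$B^2v=v,\qquad R_1Bv=\big(\mathbb P(\theta e_2),\,-u_2\big).\tag{4}$$

Set
$$D=\partial_t-\partial_1^2,\qquad F_j=u_jv,\qquad N=u\cdot\nabla v=\partial_1F_1+\partial_2F_2 .$$
System (1) becomes
$$(D-R_1B)v=-B^2N.\tag{5}$$
The projections $\Pi_\pm=\frac12(B^2\pm B)$ satisfy $B\Pi_\pm=\pm\Pi_\pm$ and $\Pi_++\Pi_-=B^2$. Therefore
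$$v(t)=S(t)v_0-\int_0^tS(t-s)N(s)\,ds,\qquad S(t)=e^{t\partial_1^2}\sum_\pm e^{\pm tR_1}\Pi_\pm .\tag{6}$$

By (4), bounds for $u_2$ follow from bounds for $R_1v$. Applying $R_1$ to (5) gives
$$(D-R_1B)R_1v=-R_1B^2\partial_1F_1-\partial_1B^2R_2F_2 .$$
On the other hand,
$$(D-R_1B)\,\partial_1BF_1=-R_1B^2\partial_1F_1+\partial_1B\,DF_1 .$$
When we subtract, the first terms on the right cancel:
$$(D-R_1B)(R_1v-\partial_1BF_1)=-\partial_1B^2Q,\qquad Q:=R_2F_2+B\,DF_1 .\tag{7}$$
Duhamel's formula for (7) is the key identity
$$
\boxed{\begin{aligned}
R_1v(t)&=S(t)R_1v_0+\partial_1\big(BF_1(t)-y(t)\big),\\
y(t)&:=S(t)BF_1(0)+\int_0^tS(t-s)Q(s)\,ds .
\end{aligned}}\tag{8}
$$
We will see that $Q$ obeys the same bound as $N$. Hence $y$ obeys the same bounds as $v$, and the nonlinear part of $u_2$ obeys those of $\partial_1v$.

## 3. Linear estimates

**Lemma 2.** *For $t\ne0$ and $f\in W^{1,4/3}$,*
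$$\|e^{tR_1}f\|_4\lesssim|t|^{-1/4}\|\partial_1f\|_{4/3}+|t|^{-1/2}\|\partial_2f\|_{4/3}.$$

*Proof.* Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $\varphi$. For $j=0,1$ put
$$U_{j,n}=\Lambda^{-1}R_2^{\,j}e^{tR_1}\chi(2^{-n}\Lambda).$$
In polar frequency coordinates, the kernel of $U_{j,0}$ is
$$K_j(x)=\frac{i^j}{4\pi^2}\int_0^{2\pi}(\sin\phi)^je^{it\cos\phi}\,b(\phi)\,d\phi,\qquad b(\phi)=h(x_1\cos\phi+x_2\sin\phi),$$
where $h(s)=\int_0^\infty e^{irs}\chi(r)\,dr$ is a Schwartz function. The argument of $h$ sweeps the interval $[-|x|,|x|]$ twice. So, uniformly in $x$,
$$\sup|b|+\int_0^{2\pi}|b'|\,d\phi\le\sup|h|+2\int_{\mathbb R}|h'|\lesssim1 .$$

For $0\le\phi\le2\pi$ let $I_j(\phi)=\int_0^\phi(\sin\psi)^je^{it\cos\psi}\,d\psi$. Exact integration gives $|I_1|\le2/|t|$. We also have van der Corput's bound $|I_0|\lesssim|t|^{-1/2}$. Indeed, the set where $|\sin\psi|\le|t|^{-1/2}$ has measure $O(|t|^{-1/2})$. On each of the at most two remaining intervals, writing $I_0'=I_1'/\sin\psi$ and integrating by parts gives $O(|t|^{-1}|t|^{1/2})$.

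Integrating $\int_0^{2\pi} I_j'\,b\,d\phi$ by parts now yields
$$\|K_j\|_\infty\lesssim|t|^{-(1+j)/2}.$$
Since $U_{j,0}$ is bounded on $L^2$ uniformly in $t$, Riesz–Thorin gives
$$\|U_{j,0}\|_{L^{4/3}\to L^4}\lesssim|t|^{-(1+j)/4}.$$
The kernel of $U_{j,n}$ is $2^nK_j(2^nx)$, so by scaling $U_{j,n}$ has the same operator norm. Finally,
$$\Delta_ne^{tR_1}f=-U_{0,n}\Delta_nR_1\partial_1f-U_{1,n}\Delta_n\partial_2f .$$
Take $L^4$ norms, square, and sum over $n$ using (F1). ∎

We measure all sources in the space
$$X=W^{2,5/4}\cap W^{2,4/3}.$$
The operators $R_j$, $B$ and $\Pi_\pm$ are bounded on $X$. By (F3) and the Sobolev embeddings,
$$H^5\cap L^1\hookrightarrow X\hookrightarrow H^{3/2}\hookrightarrow W^{1,4}\hookrightarrow L^\infty.\tag{9}$$
The operator $\partial_1^je^{t\partial_1^2}$ is convolution in $x_1$ with a function of $L^1(\mathbb R)$ norm $c_jt^{-j/2}$. It therefore has norm $O(t^{-j/2})$ on every Lebesgue and Sobolev space used below.

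From now on, fix $\sigma=1.01$.

**Lemma 3.** *Suppose $\|f\|_X\le M$ and $\|g(s)\|_X\le M\langle s\rangle^{-\sigma}$ on $[0,T]$. Let*
$$z(t)=S(t)f+\int_0^tS(t-s)g(s)\,ds .$$
*Then for $1\le t\le T$,*
$$
\begin{aligned}
\|z\|_{H^{3/2}}&\lesssim M\langle t\rangle^{-3/20},&\qquad \|\partial_1z\|_{H^{3/2}}&\lesssim M\langle t\rangle^{-13/20},\\
\|z\|_{W^{1,4}}&\lesssim M\langle t\rangle^{-1/2},& \|\partial_1z\|_{W^{1,4}}&\lesssim M\langle t\rangle^{-1},\\
\|z\|_\infty&\lesssim M\langle t\rangle^{-5/8},& \|\partial_1z\|_\infty+\|\partial_1^2z\|_2&\lesssim M\langle t\rangle^{-\sigma}.
\end{aligned}\tag{10}
$$

*Proof.* Let $(Y,a)$ be one of $(H^{3/2},\frac3{20})$, $(W^{1,4},\frac12)$, $(L^\infty,\frac58)$. We claim that
$$\|\partial_1^jS(t)f\|_Y\lesssim t^{-j/2}\langle t\rangle^{-a}\|f\|_X\qquad(t>0,\ j=0,1,2).\tag{11}$$
Write $e^{t\partial_1^2}=G^3$ with $G=e^{t\partial_1^2/3}$. One factor $G$ absorbs $\partial_1^j$, so it suffices to show
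$$\|G^2e^{\pm tR_1}f\|_Y\lesssim\langle t\rangle^{-a}\|f\|_X .$$
For $t\le1$ this follows from (9), because $e^{\pm tR_1}$ is unitary on $H^{3/2}$. For $t\ge1$ put $w=e^{\pm tR_1}Gf$. We must bound $Gw$, and $G$ is bounded on $Y$.

- By Hölder and Hausdorff–Young,
$$\|w\|_{H^{3/2}}\lesssim\big\|e^{-t\xi_1^2/3}\langle\xi_2\rangle^{-1/2}\big\|_{10/3}\,\big\|\langle\xi\rangle^2\hat f\big\|_5\lesssim t^{-3/20}\|f\|_{W^{2,5/4}}.$$
- Lemma 2, applied to $Gf$ and $G\nabla f$, gives
$$\|w\|_{W^{1,4}}\lesssim(t^{-3/4}+t^{-1/2})\|f\|_{W^{2,4/3}}.$$
- By Hölder in $x_1$ and the bound $\sup_{x_2}\int|w|^4dx_1\le4\|w\|_4^3\|\partial_2w\|_4$,
$$\|Gw\|_\infty\lesssim t^{-1/8}\|w\|_{W^{1,4}}\lesssim t^{-5/8}\|f\|_X.$$

This proves (11). Using it for $Y=H^{3/2}$, with $j=1$ when $t\le1$ and $j=2$ when $t\ge1$, we also get
$$\|\partial_1^2S(t)f\|_2\lesssim t^{-1/2}\langle t\rangle^{-13/20}\|f\|_X .$$

It remains to integrate in time. For $b\in\{0,\frac12\}$, any of the above exponents $a$, and $t\ge1$, splitting at $s=t/2$ gives
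$$\int_0^t\frac{ds}{(t-s)^b\langle t-s\rangle^a\langle s\rangle^\sigma}\lesssim t^{-a-b}+t^{-\sigma}\int_0^t\frac{d\tau}{\tau^b\langle\tau\rangle^a}\lesssim t^{-\min(a+b,\,\sigma)} .$$
When $a+b=1$, the logarithm is absorbed because $\sigma>1$. This yields (10). ∎

The next lemma handles the first term in (8).

**Lemma 4.** *For $t\ge1$,*
$$t^{1/2}\|S(t)R_1f\|_2+t\|\partial_1S(t)R_1f\|_2+t\|S(t)R_1f\|_4\lesssim\|f\|_1+\|f\|_{4/3}.$$

*Proof.* Integrating first in $\xi_2$,
$$\int_{\mathbb R^2}\frac{\xi_1^2}{|\xi|^2}e^{-t\xi_1^2}\,d\xi=\pi\int_{\mathbb R}|\xi_1|e^{-t\xi_1^2}\,d\xi_1=\frac\pi t .\tag{12}$$
Together with $\|\hat f\|_\infty\le\|f\|_1$, this gives both $L^2$ bounds. By Lemma 2,
$$\|S(t)R_1f\|_4\lesssim t^{-1/4}\|\partial_1R_1e^{t\partial_1^2}f\|_{4/3}+t^{-1/2}\|R_2\partial_1e^{t\partial_1^2}f\|_{4/3}.$$
The second term is $\lesssim t^{-1}\|f\|_{4/3}$.

The operator in the first term has kernel $t^{-3/2}\kappa(x/\sqrt t)$, where $\hat\kappa=-\xi_1^2|\xi|^{-1}e^{-\xi_1^2}$. The function $\hat\kappa$ is Lipschitz, and
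$$|\hat\kappa|+|\nabla\hat\kappa|\lesssim|\xi_1||\xi|^{-1}e^{-\xi_1^2/2}.$$
So $\hat\kappa\in H^1$ by (12), and $\|\kappa\|_{4/3}\le\|\langle x\rangle^{-1}\|_4\|\langle x\rangle\kappa\|_2<\infty$. The kernel thus has $L^{4/3}$ norm $O(t^{-3/4})$. By Young's inequality the first term is $\lesssim t^{-1}\|f\|_1$. ∎

## 4. The source estimate and the energy estimate

Let $v$ be the solution from (F4), with $k\ge8$. Put
$$\Gamma_q=\|R_1v\|_q+\|\partial_1v\|_{W^{1,q}} .$$

**Lemma 5.** *At any time when $\|v\|_{H^8}\le1$,*
$$\|N\|_X+\|Q\|_X\lesssim\sum_{q\in\{10/3,\,4\}}\Big(\Gamma_q\|v\|_{H^3}+\|v\|_q\|\partial_1v\|_{H^2}\Big).$$

*Proof.* Let $(p,q)$ be $(\frac54,\frac{10}3)$ or $(\frac43,4)$, so that $\frac1p=\frac12+\frac1q$. We have
$$N=u_1\partial_1v+u_2\partial_2v,\qquad F_2=u_2v,\qquad DF_1=(Du_1)v+u_1Dv-2\,\partial_1u_1\,\partial_1v,$$
and $Dv=R_1Bv-B^2N$ by (5). Recall from (4) that $-u_2$ is a component of $R_1Bv$. Up to Riesz transforms, $N$ and $Q$ are therefore sums of products $fg$ of three types. We bound each by the Leibniz rule and Hölder's inequality.

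*(i) $f$ is a component of $R_1Bv$, and $g$ is a component of $v$ or $\partial_2v$.* Since $\partial_jR_1=R_j\partial_1$, we have $\|f\|_{W^{2,q}}\lesssim\Gamma_q$. Hence
$$\|fg\|_{W^{2,p}}\lesssim\|f\|_{W^{2,q}}\|g\|_{H^2}\lesssim\Gamma_q\|v\|_{H^3}.$$

*(ii) $f$ is a component of $\partial_1v$, and $g$ is $u_1$ or $\partial_1u_1$.* We separate the terms in which two derivatives fall on $f$, and use $\|g\|_q\le\|v\|_q+\Gamma_q$:
$$\|fg\|_{W^{2,p}}\lesssim\|f\|_{W^{1,q}}\|g\|_{H^2}+\|g\|_q\|f\|_{H^2}\lesssim\Gamma_q\|v\|_{H^3}+\|v\|_q\|\partial_1v\|_{H^2}.$$

Types (i) and (ii) account for all of $N$.

*(iii) $f$ is a component of $B^2N$, and $g$ is a component of $v$.* Then
$$\|fg\|_{W^{2,p}}\lesssim\|v\|_{W^{2,\infty}}\|N\|_{W^{2,p}}\lesssim\|N\|_{W^{2,p}},$$
which has just been bounded. ∎

The proof also shows that $N$ and $Q$ are given by bounded bilinear and trilinear maps from $H^8$ to $X$. In particular, they are continuous in time with values in $X$.

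**Lemma 6.** *For $0\le t<T^*$,*
$$\|v(t)\|_{H^k}^2+\int_0^t\|\partial_1v\|_{H^k}^2\,ds\le\|v_0\|_{H^k}^2\exp\Big(C_k\int_0^t\big(\|\partial_1v\|_\infty+\|v\|_\infty^2\big)\,ds\Big).$$

*Proof.* In the $H^k$ energy identity for (1), the pressure drops out and the linear coupling terms cancel. Thus
$$\frac12\frac d{dt}\|v\|_{H^k}^2+\|\partial_1v\|_{H^k}^2=-\sum_{|\alpha|\le k}\int\big([\partial^\alpha,u\cdot\nabla]v\big)\cdot\partial^\alpha v\,dx .$$
In each term of the commutator, at least one derivative falls on $u$. Moreover $\nabla u_2=\partial_1(u_2,-u_1)$. So each term is a multiple of $\partial^\beta\partial_1v_i\,\partial^\gamma v_j$ with $|\beta|+|\gamma|=|\alpha|$. By (F2), the right side is at most
$$C_k\big(\|\partial_1v\|_\infty\|v\|_{H^k}+\|v\|_\infty\|\partial_1v\|_{H^k}\big)\|v\|_{H^k}.$$
Young's inequality gives
$$\frac d{dt}\|v\|_{H^k}^2+\|\partial_1v\|_{H^k}^2\le C_k\big(\|\partial_1v\|_\infty+\|v\|_\infty^2\big)\|v\|_{H^k}^2,$$
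and Grönwall's lemma finishes the proof. ∎

## 5. Proof of Theorem 1

We may assume $0<\mu\le1$. For $T<T^*$ define
$$M(T)=\mu+\sup_{0\le t\le T}\Big(\|v(t)\|_{H^8}+\langle t\rangle^{\sigma}\big(\|N(t)\|_X+\|Q(t)\|_X\big)\Big).$$
This function is continuous, and $M(0)\lesssim\mu$ by Lemma 5. We show that, for an absolute constant $C_*$,
$$M(T)\le1\quad\Longrightarrow\quad M(T)\le C_*\big(\mu+M(T)^2\big).\tag{13}$$
Assume $M=M(T)\le1$, and let $0\le t\le T$.

**Step 1: decay of $v$.** By (9), $\|v_0\|_X\lesssim\mu$. Lemma 3 applied to (6) shows that (10) holds for $z=v$ when $t\ge1$. It also holds when $t\le1$, because $\|v\|_{H^8}\le M$.

**Step 2: decay of $R_1v$.** We have $\|BF_1(0)\|_X\lesssim\|v_0\|_{W^{2,\infty}}\|v_0\|_X\lesssim\mu$. So Lemma 3 gives (10) for the function $y$ in (8), when $t\ge1$. Also
$$|\partial_1F_1|\lesssim|v||\partial_1v|,\qquad \|\partial_1^2F_1\|_2\lesssim\|v\|_\infty\|\partial_1^2v\|_2+\|\partial_1v\|_4^2 .$$
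Inserting these bounds, Step 1 and Lemma 4 into (8), we obtain
$$\|R_1v\|_2\lesssim M\langle t\rangle^{-1/2},\qquad\|R_1v\|_4+\|\partial_1R_1v\|_2\lesssim M\langle t\rangle^{-1}.\tag{14}$$
For $t\le1$ these again follow from $\|v\|_{H^8}\le M$.

**Step 3: the sources.** By (10) and (14), $\Gamma_2\lesssim M\langle t\rangle^{-1/2}$ and $\Gamma_4\lesssim M\langle t\rangle^{-1}$. Since $\|f\|_{10/3}\le\|f\|_2^{1/5}\|f\|_4^{4/5}$, for both $q=10/3$ and $q=4$ we have
$$\Gamma_q\lesssim M\langle t\rangle^{-9/10},\qquad\|v\|_q\lesssim M\langle t\rangle^{-43/100}.$$
Interpolation with the $H^8$ bound gives
$$
\begin{aligned}
\|v\|_{H^3}&\lesssim\|v\|_{H^{3/2}}^{10/13}\|v\|_{H^8}^{3/13}\lesssim M\langle t\rangle^{-3/26},\\
\|\partial_1v\|_{H^2}&\lesssim\|\partial_1v\|_{H^{3/2}}^{10/11}\|\partial_1v\|_{H^7}^{1/11}\lesssim M\langle t\rangle^{-13/22}.
\end{aligned}
$$
Now $\frac3{26}>0.11$ and $\frac{13}{22}>0.58$, while $0.90+0.11=0.43+0.58=\sigma$. Lemma 5 therefore yields
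$$\|N\|_X+\|Q\|_X\lesssim M^2\langle t\rangle^{-\sigma}.$$

**Step 4: the energy.** By Step 1,
$$\int_0^T\big(\|\partial_1v\|_\infty+\|v\|_\infty^2\big)\,dt\lesssim\int_0^\infty\big(M\langle t\rangle^{-\sigma}+M^2\langle t\rangle^{-5/4}\big)\,dt\lesssim M.\tag{15}$$
Lemma 6 with $k=8$ gives $\|v(t)\|_{H^8}\lesssim\mu$. Together with Step 3, this proves (13).

**Conclusion.** Enlarge $C_*$ so that $C_*\ge1$ and $M(0)\le C_*\mu$. Set $\mu_*=1/(8C_*^2)$ and let $\mu\le\mu_*$. If $M(T)=2C_*\mu$ for some $T$, then $M(T)\le1$, and (13) gives $M(T)\le\frac32C_*\mu$, a contradiction. By continuity, $M(T)<2C_*\mu$ for all $T<T^*$.

Now (15) and Lemma 6 give (2) on $[0,T^*)$, so $T^*=\infty$ by (F4). Uniqueness is part of (F4). The equation gives $v\in C^1([0,\infty);H^{k-2})$, so the solution is classical. Finally, (3) follows from Step 1 and (14), since $u_2=-(BR_1v)_3$. This proves Theorem 1, and with it Theorem A. ∎

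**Remark (the $L^2$ rate for $u_2$ is optimal).** By (8) and Step 2, $u_2$ differs from the corresponding linear solution by $O(t^{-13/20})$ in $L^2$. With $\omega=\xi_1/|\xi|$, that linear solution has Fourier transform
$$e^{-t\xi_1^2}\big(\cos(t\omega)\,\hat u_{0,2}+\omega\sin(t\omega)\,\hat\theta_0\big).$$
Since $\hat u_0$ is continuous and $\xi\cdot\hat u_0=0$, we have $\hat u_0(0)=0$ and $|\hat u_{0,2}|=|\omega||\hat u_0|$. Rescaling $\xi$ by $t^{-1/2}$ and using dominated convergence gives
$$t\|u_2(t)\|_2^2=\frac{|\hat\theta_0(0)|^2}{4\pi^2}\int_{\mathbb R^2}\omega^2\sin^2(t\omega)\,e^{-2\xi_1^2}\,d\xi+o(1).$$
By the Riemann–Lebesgue lemma in the variable $\omega$ and (12), the integral tends to $\pi/4$. Hence
$$\lim_{t\to\infty}t\,\|u_2(t)\|_2^2=\frac1{16\pi}\Big(\int_{\mathbb R^2}\theta_0\,dx\Big)^2 .$$
No optimality is claimed for the other exponents or for the regularity $H^8$.
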